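\documentclass[a4paper]{amsart}

\usepackage[left=3.2cm, right=3.2cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DT}{\mathbb{DT}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathtt{e}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Multibananas by the slice]{Multibananas by the slice: A short route from cohomological Donaldson-Thomas theory to elliptic genus}
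\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article a short proof is given of Leigh's formula for the cohomological Donaldson-Thomas partition function of a local multibanana threefold. After hyperbolic localisation, each torus-fixed ideal is cut into slices and its index is read off from their sizes. One cyclic Cauchy identity then sums the slices and produces the elliptic genus of the moduli space of framed instanton sheaves, with no use of the refined topological vertex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomological Donaldson-Thomas invariants}

Let $Y$ be a Calabi-Yau threefold, and let $\Hilb^{\beta,n}(Y)$ parameterise the proper subschemes $Z\subset Y$ of curve class $\beta$ with $\chi(\cO_Z)=n$. An \emph{orientation} is a square root of the virtual canonical bundle of this space. It determines a monodromic mixed Hodge module, glued from vanishing cycles \cite{BBDJS}. The class of the compactly supported hypercohomology of this module is the \emph{cohomological Donaldson-Thomas (DT) invariant} $\DT_{\beta,n}(Y)\in K(\mathrm{MMHS})$, and we write
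\[
Z^{\DT}(Y):=\sum_{\beta,n}\DT_{\beta,n}(Y)\,Q^\beta q^n .
\]

Let $\LL^{1/2}$ be the monodromic Hodge structure on the vanishing cohomology of $z\mapsto z^2$. That cohomology lies in odd degree, so its class is $\kappa:=-\LL^{1/2}$. We set
\[
u:=q\kappa=-q\,\LL^{1/2},\qquad v:=q\kappa^{-1}=-q\,\LL^{-1/2},
\]
and fix square roots by $(uv)^{1/2}=q$ and $u^{1/2}v^{-1/2}=\kappa$.

\subsection{Local multibanana threefolds}

The cone over the tiling of the plane by equilateral triangles is the fan of a toric threefold. Its quotient by the translations $r\ZZ\oplus\ZZ$ is the \emph{local multibanana threefold} $X=X_{(r,1)}$ of Kanazawa and Lau \cite[\S5]{KL}. A torus $\TT^2$ acts on $X$ and preserves the volume form. It has $2r$ fixed points $P_i^\pm$ and $3r$ invariant curves $A_i,B_i,C_i$, for $0\le i<r$, all rational with normal bundle $\cO(-1)^{\oplus2}$. The curve $C_i$ joins $P_i^+$ to $P_i^-$. The other curves form a cycle, which we call the \emph{necklace}:
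\begin{equation}\label{eq:necklace}
P_{r-1}^+\xrightarrow{B_{r-1}}P_{r-1}^-\xrightarrow{A_{r-1}}P_{r-2}^+\longrightarrow\cdots\longrightarrow P_0^+\xrightarrow{B_0}P_0^-\xrightarrow{A_0}P_{r-1}^+ .
\end{equation}
The $B_i$ share a class $B$, the $C_i$ share a class $C$, and $A_0,\dots,A_{r-1},B,C$ is a basis of curve classes.

At each fixed point we take toric coordinates $(x,y,z)$ such that the necklace arrives along the $y$-axis and leaves along the $x$-axis. The coordinates at the neighbouring fixed points are then
\begin{equation}\label{eq:charts}
(xz,\,x^{-1},\,xy)\ \text{ at the end of the $x$-axis},\qquad (xz,\,yz,\,z^{-1})\ \text{ at the end of the $z$-axis}.
\end{equation}

\begin{rem}\label{rem:setting}
The translations act freely only near the toric boundary, so $X$ is to be understood as a neighbourhood of the compact surface $X_0=\{xyz=0\}$. As in \cite{Bry}, the subschemes counted are those supported on $X_0$. These are also the ones counted in \cite{Lei}, where every subscheme is taken to have a limit under the torus flow. The construction of \cite{BBDJS} and the localisation theorem of \cite{Des} are stated for algebraic spaces. We apply them to $X$ just as \cite{Lei} does, as part of the setting of the theorem, and we add nothing to these foundations. They are used only to obtain Corollary \ref{cor:loc}.
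\end{rem}

\subsection{Enumerative geometry of local multibanana threefolds}

Elliptic genera of instanton moduli spaces were related to topological vertex sums by Hollowood, Iqbal and Vafa \cite{HIV} and by Li, Liu and Zhou \cite{LLZ}. Bryan \cite{Bry} determined the numerical DT invariants in the case $r=1$. The cohomological invariants were found for all $r$ by Leigh \cite{Lei}, whose main theorem we reprove here.

To state it, write $Z^{\DT}(X)=\sum_{c\ge0}Z_c^{\DT}\,Q_C^c$ and put
\[
\e_i:=\prod_{j=0}^{i}Q_{A_j}Q_B,\qquad p:=\e_{r-1},\qquad \zeta:=-\kappa Q_B .
\]
We need the two infinite products
\[
M(w):=\prod_{m,n>0}\frac1{1-wu^mv^n},\qquad
\Theta_{p,\zeta}(t):=\prod_{N>0}\frac{(1-\zeta p^{N-1}t)(1-\zeta^{-1}p^Nt^{-1})}{(1-p^{N-1}t)(1-p^Nt^{-1})}.
\]
For a partition $\gamma$ with transpose $\gamma'$ and any box $\square=(m,n)$, the arm and leg lengths are $a_\gamma(\square)=\gamma_m-n$ and $l_\gamma(\square)=\gamma'_n-m$. For a tuple $\bm\gamma=(\gamma_0,\dots,\gamma_{r-1})$ of partitions let $|\bm\gamma|=\sum|\gamma_i|$ and
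\[
\mathsf T_{ij}:=\frac{\e_i}{\e_j}\Bigg(\sum_{\square\in\gamma_i}u^{-a_{\gamma_i}(\square)-1}v^{-l_{\gamma_j}(\square)}+\sum_{\square\in\gamma_j}u^{a_{\gamma_j}(\square)}v^{l_{\gamma_i}(\square)+1}\Bigg).
\]
If $f$ is a sum of monomials, then $\prod_{t\in f}$ runs over these monomials with multiplicity. All expressions are expanded as power series in the $Q$ variables whose coefficients are Laurent series in $q$.

\begin{thm}[\textbf{Main Theorem}, {\cite{Lei}}]\label{thm:main}
For all $r\ge1$ and $c\ge0$, and for every orientation,
\[
Z_c^{\DT}=\mathcal Z_0\cdot Q_B^{(1-r)c}\big(-u^{-\frac12}v^{\frac12}\big)^{rc}\sum_{|\bm\gamma|=c}\ \prod_{i,j=0}^{r-1}\ \prod_{\tau\in\mathsf T_{ij}}\Theta_{p,\zeta}(\tau),
\]
where
\[
\mathcal Z_0=\left(\frac{M(u^{-1})M(v^{-1})}{M(-Q_Bq^{-1})}\right)^{r}\prod_{N>0}\frac1{1-p^N}\ \prod_{w}\frac{M(wu^{-1})\,M(wv^{-1})}{M(-Q_Bwq^{-1})\,M(-Q_B^{-1}wq^{-1})}.
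\]
The last product has one factor, with $w=p^N\e_i/\e_j$, for each triple $(i,j,N)$ such that either $N>0$, or $N=0$ and $i>j$.
\end{thm}

\begin{rem}
In \cite{Lei} the series $\mathcal Z_0$ is arranged as
\begin{multline*}
M(v^{-1})^r\prod_{i>j}\frac{M(\e_i\e_j^{-1}v^{-1})\,M(-Q_B\e_j\e_i^{-1}q^{-1})}{M(\e_j\e_i^{-1}u^{-1})\,M(-Q_B^{-1}\e_i\e_j^{-1}q^{-1})}\\
\cdot\prod_{N>0}\frac1{1-p^N}\prod_{i,j}\frac{M(p^{N-1}\e_i\e_j^{-1}u^{-1})\,M(p^N\e_i\e_j^{-1}v^{-1})}{M(-Q_Bp^{N-1}\e_i\e_j^{-1}q^{-1})\,M(-Q_B^{-1}p^N\e_i\e_j^{-1}q^{-1})}.
\end{multline*}
The factors containing negative powers of the $Q_{A_i}$ cancel in pairs, and what remains is our expression. We have corrected two misprints. The definition of $\e_i$ is printed with $Q_{A_i}$ in place of $Q_{A_j}$. Also, the first product is printed over $i<j$. That range belongs to the convention of \cite[\S3]{Lei}, where $\e_i$ denotes the inverse monomial; with the present $\e_i$ it would leave the negative powers uncancelled.
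\end{rem}

The proof in \cite{Lei} has three stages. Hyperbolic localisation first gives a sum over torus-fixed subschemes. This sum is then split into vertex and edge terms, which are evaluated by quoting formulas of Arbesfeld \cite{Arb}. Those formulas rest on the index computation of Nekrasov and Okounkov \cite[\S8.3]{NO} and on the refined vertex of Iqbal, Koz\c{c}az and Vafa \cite{IKV}. Finally, the vertices are glued into an operator trace, which is converted into theta functions. Recent work on related threefolds also passes through the refined vertex \cite{HS}.

We keep the first stage and replace the other two. The main step is Proposition \ref{prop:weight}, which gives the weight of a whole fixed subscheme as a monomial in the sizes of its slices. Its proof expands the virtual tangent character as a series in one direction. Then the $A$- and $B$-curves need no edge terms, and the only quadratic terms in the index vanish by the definition of an ideal. Renormalised volumes and framing factors never arise, and nothing is quoted from \cite{Arb,IKV,NO}. Besides localisation and the standard formula for the virtual tangent space, the only input is the skew Cauchy identity in one variable.

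Several of the ideas are borrowed. Diagonal slicing is due to Okounkov and Reshetikhin \cite{OR}, and Nekrasov and Okounkov discovered that the index of a vertex becomes linear for a preferred slope. Lemma \ref{lem:cauchy} and its proof are Borodin's \cite[Prop.~1.1]{Bor}; the connection between that result and periodic webs appears in \cite{IKS}.

\subsection{Elliptic genus of the moduli space of framed instanton sheaves}

Let $\mathcal M(r,c)$ be the moduli space of framed torsion-free sheaves on $\PP^2$ of rank $r$ and second Chern number $c$. It is smooth of dimension $2rc$, and its torus-fixed points are indexed by the tuples $\bm\gamma$ with $|\bm\gamma|=c$. Give the equivariant parameters the values $(t_1,t_2)=(v^{-1},u)$ and $e_i=\e_i$. By \cite[Thm.~2.11]{NY}, the cotangent space at $\bm\gamma$ then has character $\sum_{i,j}\mathsf T_{ij}$. The equivariant elliptic genus is the sum, over the fixed points, of the product of $\zeta^{-1/2}\Theta_{p,\zeta}(\tau)$ over the cotangent weights $\tau$.

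\begin{cor}[\textbf{Elliptic genus form}, {\cite{Lei}}]\label{cor:ell}
We have
\[
Z_c^{\DT}=\mathcal Z_0\,Q_B^c\,\Ell_{p,\zeta}\big(\mathcal M(r,c);\e_0,\dots,\e_{r-1},v^{-1},u\big).
\]
\end{cor}

\subsection{Structure of the article}
\begin{itemize}
\item[-] Section \ref{sec:DT} describes the torus-fixed subschemes by their slices and computes the weight of each one.
\item[-] Section \ref{sec:sum} sums these weights, and proves Theorem \ref{thm:main} and Corollary \ref{cor:ell}.
\end{itemize}

\section{Computation of the fixed point weights}\label{sec:DT}

\subsection{Hyperbolic localisation}

We use the following special case of Descombes' theorem.

\begin{thm}[{\cite[Thm.~1.1]{Des}}]\label{thm:des}
Let $\CC^*$ act on a quasi-separated oriented d-critical algebraic space of finite type, compatibly with the d-critical structure and the orientation. Suppose that the fixed locus consists of reduced points. Then the compactly supported hypercohomology of the DT module over the attracting locus has class $\sum_Z\kappa^{\Ind_Z}$. Here $Z$ runs over the fixed points, and $\Ind_Z$ is the number of positive weights minus the number of negative weights of the tangent space $\Def_Z$.
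\end{thm}

We denote a monomial and its $\TT^2$-character by the same symbol, so that $xyz=1$ as characters. By \eqref{eq:charts}, the coordinates have the same characters $(x,y,z)$ at every $P_i^+$, and the characters $(y^{-1},x^{-1},z^{-1})$ at every $P_i^-$. Hence there is a grading of the characters such that, in every chart,
\[
\deg x=1,\qquad \deg y=-1,\qquad \deg z=0 .
\]
Call a character \emph{positive} if it has positive degree or is a positive power of the coordinate $z$ at $P_i^+$, and \emph{negative} if its inverse is positive. From now on, $\Ind_Z$ is computed with these signs.

The next lemma is standard (compare \cite{MNOP,BF}), and we include a proof.

\begin{lem}[\textbf{Rigidity}]\label{lem:rigid}
A $\TT^2$-fixed point $Z$ of $\Hilb^{\beta,n}(X)$ is given by a monomial ideal in each chart, and $\Def_Z$ does not contain the trivial character.
\end{lem}

\begin{proof}
The subscheme $Z$ is supported on the invariant curves, so its ideal $I$ in a chart contains a power of $xy$. Each weight space of $\CC[x,y,z]$ is generated over $\CC[xyz]$ by one monomial. The weight space $I_w$ is a submodule containing a monomial, so it too is generated by a monomial.

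Let $\tilde I$ be an invariant first-order deformation of $I$. The chain
\[
xyz\,I_w\subset yz\,I_{wx}\subset z\,I_{wxy}\subset I_w
\]
has total colength one, so two of the inclusions are equalities. By Nakayama's lemma they remain equalities for $\tilde I$. Thus if one of $\tilde I_w,\tilde I_{wx},\tilde I_{wxy}$ is undeformed, then all three are. Such triples connect the whole character lattice. When $w$ is a high power of $xy$, the space $I_w$ is the entire weight space and cannot deform. Hence $\tilde I$ is trivial.
\end{proof}

\begin{cor}\label{cor:loc}
For every orientation, $Z^{\DT}(X)=\sum_Z Q^{[Z]}q^{\chi(\cO_Z)}\kappa^{\Ind_Z}$, where the sum is over the $\TT^2$-fixed subschemes.
\end{cor}

\begin{proof}
Fix $\beta$ and $n$. The subschemes supported on $X_0$ form a proper space, so each of them has a limit under any one-parameter subgroup. By Lemma \ref{lem:rigid} there are finitely many $\TT^2$-fixed points. Choose a generic one-parameter subgroup which has the same fixed points, and which gives the signs defined above to the finitely many characters in their tangent spaces.

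After squaring this subgroup, any orientation is equivariant. Indeed, its pullbacks to $\CC^*\times\Hilb^{\beta,n}(X)$ by the action and by the projection differ by a $\mu_2$-torsor that is trivial over $1\in\CC^*$. Such a torsor is canonically trivial on the double cover of $\CC^*$. Now apply Theorem \ref{thm:des}.
\end{proof}

\subsection{Slicing the torus fixed locus}

Let $I$ be the ideal sheaf of a fixed subscheme $Z$. Its generic cross-section along $C_i$ is a partition $\gamma_i$, where the box $(m,n)$ stands for the monomial $x^{n-1}y^{m-1}$. By \eqref{eq:charts} we obtain the same partition at both ends of $C_i$. Let $J\supset I$ be the ideal sheaf of the disjoint curves $C_i$, thickened by the $\gamma_i$. In the charts at $P_i^\pm$ it is generated by the monomial ideal $I_{\gamma_i}\subset\CC[x,y]$.

Work in one such chart. The functions of degree zero form the ring $\CC[xy,z]$, and the parts of $J$ and $I$ of degree $k\in\ZZ$ are
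\[
J_k=g_k\cdot\CC[xy,z],\qquad I_k=g_k\cdot I_{\lambda^k}.
\]
Here $g_k=x^{m_k}y^{n_k}$ is the smallest monomial of degree $k$ in $I_{\gamma_i}$, and $I_{\lambda^k}\subset\CC[xy,z]$ is a monomial ideal. Its colength is finite, because it contains powers of $xy$ and of $z$. We call the partition $\lambda^k$ the $k$-th \emph{slice}, and we put
\[
\delta_k:=|\lambda^{k+1}|-|\lambda^k| .
\]
Along the necklace, \eqref{eq:charts} exchanges $xy$ and $z$. We therefore draw the slices with $z$ along the rows at $P_i^+$, and with $z$ along the columns at $P_i^-$.

The monomials $g_k$ walk along the rim of $\gamma_i$. Either $g_k=yg_{k+1}$, and we say that $k$ is \emph{up}, or $g_{k+1}=xg_k$, and we say that $k$ is \emph{down}. Since $g_k=y^{-k}$ for $k\ll0$ and $g_k=x^k$ for $k\gg0$, we have
\begin{equation}\label{eq:rim}
m_k=\#\{k'<k\text{ down}\},\qquad n_k=\#\{k'\ge k\text{ up}\},\qquad m_k-n_k=k .
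\end{equation}

\begin{lem}[\textbf{Slices}]\label{lem:slices}
The fixed subschemes with a given $\bm\gamma$ correspond bijectively to the choices of a sequence of partitions $(\lambda^k)_{k\in\ZZ}$ at each fixed point of $X$ such that:
\begin{enumerate}
\item $\lambda^{k+1}$ is obtained from $\lambda^k$ by adding a strip if $k$ is up, and by removing a strip if $k$ is down. The strips may be empty, and are horizontal at $P_i^+$ and vertical at $P_i^-$.
\item The limit $\lambda^{+\infty}$ at each point of the necklace equals $\lambda^{-\infty}$ at the next point.
\end{enumerate}
The size of the partition in \emph{(2)} is the multiplicity of $Z$ along the curve joining the two points.
\end{lem}

\begin{proof}
The sum $\bigoplus I_k$ is an ideal exactly when $xI_k\subset I_{k+1}$ and $yI_{k+1}\subset I_k$ for all $k$. If $k$ is up, this reads $xy\,I_{\lambda^k}\subset I_{\lambda^{k+1}}\subset I_{\lambda^k}$. It says that $\lambda^{k+1}$ contains $\lambda^k$, with at most one extra box on each line in the $xy$-direction. If $k$ is down, the two slices exchange roles. This gives (1).

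The slices decrease towards both ends of the sequence, so they stabilise. In particular $I$ and $J$ agree after inverting $z$, which is the gluing condition along $C_i$. Finally, $I[x^{-1}]$ is generated by $I_{\lambda^{+\infty}}$ and $I[y^{-1}]$ is generated by $I_{\lambda^{-\infty}}$, so (2) is the gluing condition along the necklace.
\end{proof}

We write $f^\vee$ for $f$ with all variables inverted. For partitions $\gamma$ and $\mu$, put
\[
\Pi_\gamma:=(1-x)(1-y)\ch I_\gamma,\qquad T_{\gamma\mu}:=\frac{1-\Pi_\gamma^\vee\,\Pi_\mu}{(1-x)(1-y)} .
\]
Since $\Pi_\gamma\equiv1$ modulo $(1-x)(1-y)$, the function $T_{\gamma\mu}$ is a Laurent polynomial. From the definition,
\begin{equation}\label{eq:dual}
T_{\mu\gamma}^\vee=xy\,T_{\gamma\mu}.
\end{equation}
The second formula below is classical \cite[Thm.~2.11]{NY}, and its derivation from \eqref{eq:dual} is also a known argument (see \cite{CO,Oko}).

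\begin{lem}[\textbf{Arms and legs}]\label{lem:arms}
Let $g_k$ and $h_k$ be the rim monomials of $\gamma$ and $\mu$. Then
\begin{gather*}
\sum_{\substack{k\text{ up for }\gamma\\ k'\text{ down for }\mu}}\frac{h_{k'}}{g_k}=\sum_{m\ge0,\;n>0}x^my^{-n}+T_{\gamma\mu},\\
T_{\gamma\mu}=\sum_{\square\in\gamma}x^{-a_\gamma(\square)-1}y^{l_\mu(\square)}+\sum_{\square\in\mu}x^{a_\mu(\square)}y^{-l_\gamma(\square)-1}.
\end{gather*}
\end{lem}

\begin{proof}
The $h_{k'}$ with $k'$ down are the monomials $x^{n-1}y^{\mu'_n}$ for $n>0$. They are a basis of $I_\mu/yI_\mu$, so their sum is $\Pi_\mu/(1-x)$. Likewise the $g_k$ with $k$ up are the monomials $x^{\gamma_m}y^m$ for $m>0$, and their sum is $y\Pi_\gamma/(1-y)$. Dualising the latter sum and multiplying gives the first formula.

The terms on its left-hand side are $x^{-a_\gamma(m,n)-1}y^{l_\mu(m,n)}$, and the exponent of $x$ is negative exactly when $(m,n)\in\gamma$. This identifies the part of $T_{\gamma\mu}$ with negative powers of $x$. Applying the same result to $T_{\mu\gamma}$ and using \eqref{eq:dual} gives the remaining part.
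\end{proof}

\subsection{Computing the index from the slices}

Let $\bar g_k:=u^{m_k}v^{-n_k}$ be the value of $g_k$ at $(x,y)=(u,v^{-1})$. We abbreviate $a_{\gamma_i}(\square)$ and $l_{\gamma_i}(\square)$ to $a$ and $l$ when $\square\in\gamma_i$.

\begin{prop}[\textbf{Weight of a fixed subscheme}]\label{prop:weight}
We have
\[
q^{\chi(\cO_Z)}\kappa^{\Ind_Z}=\prod_{i=0}^{r-1}\Bigg(\prod_{\square\in\gamma_i}q\,u^{a}v^{l}\cdot\prod_{k\in\ZZ}\Big(\frac1{\bar g_k}\Big)^{\delta_k(P_i^+)}\Big(\frac q{\bar g_{k+1}}\Big)^{\delta_k(P_i^-)}\Bigg),
\]
where the $\bar g_k$ in the $i$-th factor are those of $\gamma_i$.
\end{prop}

\begin{proof}
In each chart, let $\Pi_I$ be the polynomial $(1-x)(1-y)(1-z)\ch I$. The virtual tangent space is $T(I)=\Def_Z-\Def_Z^\vee=\chi(\cO,\cO)-\chi(I,I)$. Localisation in $K$-theory (see \cite[\S4]{MNOP}) gives the equality of rational functions
\begin{equation}\label{eq:Tvir}
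T(I)=\sum_{P}\frac{1-\Pi_I^\vee\,\Pi_I}{(1-x)(1-y)(1-z)},
\end{equation}
where each term uses the coordinates at the fixed point $P$. We expand towards positive degree, that is, in the field $\QQ(z)(\!(x)\!)$, which is the same in every chart. An element $f$ of the subring $\ZZ[z^{\pm1}](\!(x)\!)$ involves only finitely many negative characters. Let $\nu(f)$ be the sum of their coefficients. Then $\Ind_Z=-\nu(T(I))$.

\smallskip
\emph{Step 1: the thickened curves.} By \eqref{eq:charts} and \eqref{eq:Tvir},
\[
T(J)=\sum_i\left(\frac{T_{\gamma_i\gamma_i}(x,y)}{1-z}+\frac{T_{\gamma_i\gamma_i}(xz,yz)}{1-z^{-1}}\right).
\]
A monomial $x^my^n$ of $T_{\gamma_i\gamma_i}$ contributes $x^my^n(1-z^{m+n+1})/(1-z)$, which has degree $m-n$ and coefficient sum $m+n+1$. By Lemma \ref{lem:arms} no monomial has degree zero, and those of negative degree are the $x^{-a-1}y^l$. So $\nu(T(J))=\sum(l-a)$, summed over the boxes of all the $\gamma_i$. In the same way, a monomial $x^my^n\notin I_{\gamma_i}$ contributes $m+n+1$ to $\chi(\cO/J)$, so that $\chi(\cO/J)=\sum(a+l+1)$. Therefore
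\begin{equation}\label{eq:step1}
q^{\chi(\cO/J)}\kappa^{-\nu(T(J))}=\prod_i\prod_{\square\in\gamma_i}q\,u^av^l .
\end{equation}

\smallskip
\emph{Step 2: the Euler characteristic.} The sheaf $F:=J/I$ is supported on the necklace. In degree $k$, its \v{C}ech complex has a term of dimension $|\lambda^k|$ for each point of the necklace, and a term for each curve, of dimension the multiplicity of $Z$ along that curve. Group each curve with the point it leaves when $k>0$, and with the point it reaches when $k\le0$. This gives
\begin{equation}\label{eq:step2}
\chi(F)=\sum_P\Bigg(\sum_{k>0}\big(|\lambda^k|-|\lambda^{+\infty}|\big)+\sum_{k\le0}\big(|\lambda^k|-|\lambda^{-\infty}|\big)\Bigg)=-\sum_P\sum_kk\,\delta_k .
\end{equation}

\smallskip
\emph{Step 3: the index.} In one chart, consider the chain $xyI_k\subset yI_{k+1}\subset I_k$ and put
\[
D_k:=\ch\big(I_k/yI_{k+1}\big),\qquad U_k:=\ch\big(yI_{k+1}/xyI_k\big).
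\]
Define $D_k^J$ and $U_k^J$ in the same way from $J$. All four have degree $k$. The characters $D_k$ and $D_k^J$ vanish for $k\ll0$, while $U_k$ and $U^J_k$ vanish for $k\gg0$. We have
\[
\sum_kD_k=\frac{\Pi_I}{(1-x)(1-z)},\qquad \sum_kU_k=\frac{y\,\Pi_I}{(1-y)(1-z)} .
\]
So, by \eqref{eq:Tvir}, the chart contributes $\sum_{k,k'}R_{kk'}$ to $T(I)-T(J)$, where
\begin{align*}
R_{kk'}&:=(1-z^{-1})\big(U_{k'}^\vee D_k-(U_{k'}^J)^\vee D_k^J\big)\\
&\phantom{:}=\big((1-z)U_{k'}\big)^\vee\,(D_k-D_k^J)-z^{-1}(U_{k'}-U_{k'}^J)^\vee\,(1-z)D_k^J .
\end{align*}
If $k$ is up then $D_k^J=0$ and $(1-z)U_k^J=g_k$. If $k$ is down then $U_k^J=0$ and $(1-z)D_k^J=g_k$. Moreover
\[
D_k-D_k^J=y\ch F_{k+1}-\ch F_k,\qquad U_k-U_k^J=xy\ch F_k-y\ch F_{k+1}
\]
are Laurent polynomials with coefficient sums $\delta_k$ and $-\delta_k$. Hence $R_{kk'}$ is a Laurent polynomial of degree $k-k'$, with coefficient sum
\begin{equation}\label{eq:R}
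[k'\text{ up}]\,\delta_k+[k\text{ down}]\,\delta_{k'},
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise. The terms with $k>k'$ contribute nothing to $\nu$. By \eqref{eq:rim} and \eqref{eq:R}, those with $k<k'$ contribute $\sum_k(m_k+n_{k+1})\delta_k$.

It remains to treat $R_{kk}=(1-z^{-1})W$, where $W:=U_k^\vee D_k$. One of $U_k$ and $D_k$ is a finite sum, so $W=\sum W_jz^j$ is a well-defined series. We claim that
\begin{equation}\label{eq:key}
W_0=W_1=0 .
\end{equation}
The coefficient $W_j$ counts pairs of monomials $f\in yI_{k+1}\smallsetminus xyI_k$ and $f'\in I_k\smallsetminus yI_{k+1}$ such that $f'=f\,(xy)^bz^{b+j}$ for some integer $b$. Let $j$ be $0$ or $1$. If $b\ge0$, then $f'$ is a multiple of $f$ and so lies in $yI_{k+1}$. If $b<0$, then $f$ is a multiple of $xyf'$ and so lies in $xyI_k$. Both are excluded, which proves \eqref{eq:key}.

Write $R_{kk}=\sum\rho_jz^j$, so that $\sum\rho_j=\delta_k$ by \eqref{eq:R}. If $k$ is up, then $W$ is a Laurent series in $z^{-1}$ and $W_j=\sum_{j'\ge j}\rho_{j'}$. If $k$ is down, then $W$ is a Laurent series in $z$ and $W_j=-\sum_{j'<j}\rho_{j'}$. Thus \eqref{eq:key} gives $\rho_0=0$ and
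\[
\sum_{j<0}\rho_j=[k\text{ up}]\,\delta_k,\qquad \sum_{j>0}\rho_j=[k\text{ down}]\,\delta_k .
\]
The first sum is $\nu(R_{kk})$ at $P_i^+$, and the second is $\nu(R_{kk})$ at $P_i^-$. Altogether, the contribution of the chart to $\nu(T(I)-T(J))$ is
\begin{equation}\label{eq:step3}
\sum_k(m_k+n_k)\,\delta_k\quad\text{at }P_i^+,\qquad\qquad \sum_k(m_{k+1}+n_{k+1})\,\delta_k\quad\text{at }P_i^- .
\end{equation}
Since $\bar g_k=q^k\kappa^{m_k+n_k}$, the proposition follows from \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}.
\end{proof}

\section{Slice calculations}\label{sec:sum}

\subsection{A cyclic Cauchy identity}

Consider a countable, totally ordered set of \emph{steps}. Each step $s$ is labelled up or down, is labelled horizontal or vertical, and carries a variable $\xi_s$. A \emph{cycle} starts from a partition $\lambda$ and passes through the steps in order, adding a strip of the prescribed kind at each up step and removing one at each down step. All but finitely many strips must be empty, and the cycle must end at $\lambda$. Its weight is $p^{|\lambda|}\prod_s\xi_s^{\delta_s}$, where $\delta_s$ is the change in size at $s$.

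Put $\phi_{ss'}(t):=(1-t)^{-1}$ if $s$ and $s'$ are both horizontal or both vertical, and $\phi_{ss'}(t):=1+t$ otherwise.

\begin{lem}[{\cite[Prop.~1.1]{Bor}}]\label{lem:cauchy}
The sum of the weights of all cycles is
\[
\prod_{N>0}\frac1{1-p^N}\ \prod_{s\text{ up},\ s'\text{ down}}\ \prod_N\phi_{ss'}\big(p^N\xi_s/\xi_{s'}\big),
\]
where the last product is over $N\ge0$ if $s$ precedes $s'$, and over $N>0$ otherwise.
\end{lem}

\begin{proof}
Each coefficient involves finitely many steps, so we may assume that the set of steps is finite. In one variable, the skew Schur function $S_{\lambda/\mu}(\xi)$ equals $\xi^{|\lambda|-|\mu|}$ if $\lambda/\mu$ is a horizontal strip, and is zero otherwise. The skew Cauchy identities \cite[I.5, Ex.~26]{Mac} are
\begin{align*}
\sum_\lambda S_{\lambda/\mu}(\xi)\,S_{\lambda/\pi}(\eta)&=(1-\xi\eta)^{-1}\sum_\lambda S_{\mu/\lambda}(\eta)\,S_{\pi/\lambda}(\xi),\\
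\sum_\lambda S_{\lambda/\mu}(\xi)\,S_{\lambda'/\pi'}(\eta)&=(1+\xi\eta)\sum_\lambda S_{\mu'/\lambda'}(\eta)\,S_{\pi/\lambda}(\xi).
\end{align*}
Together with their transposes, they say that if an up step $s$ is immediately followed by a down step $s'$, then we may swap the two steps at the cost of a factor $\phi_{ss'}(\xi_s/\xi_{s'})$. Moving all the down steps to the front produces the factors with $N=0$.

Next, starting each cycle one step later moves the first step $s'$ to the end and replaces $\xi_{s'}$ by $\xi_{s'}/p$. Do this for all the down steps, and then swap them to the front again. This produces the factors with $N=1$, and repeating it produces those with larger $N$. After $N$ rounds, every box removed carries a factor $p^N$. So modulo $p^N$ only the constant cycles remain, and these contribute $\sum_\lambda p^{|\lambda|}=\prod_{N>0}(1-p^N)^{-1}$.
\end{proof}

\subsection{Proof of the main theorem and corollary}

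Fix $\bm\gamma$ with $|\bm\gamma|=c$. By Lemma \ref{lem:slices}, the fixed subschemes with this $\bm\gamma$ are cycles. The steps are the pairs $(P,k)$, ordered first by \eqref{eq:necklace} and then by $k$, and the initial partition $\lambda$ is the one on $A_0$.

The multiplicity along a curve of the necklace is $|\lambda|$ plus the sum of the $\delta_s$ over the earlier steps. The product of the $Q$ variables of the curves after $P_i^+$ is $\e_i$, and for the curves after $P_i^-$ it is $\e_i/Q_B$. So, by Proposition \ref{prop:weight}, the term of $Z$ in Corollary \ref{cor:loc} is
\begin{equation}\label{eq:prefactor}
Q_C^c\,\prod_i\prod_{\square\in\gamma_i}q\,u^av^l
\end{equation}
times the weight of its cycle, where
\[
\xi_{(P_i^+,k)}=\frac{\e_i}{\bar g_k},\qquad
\xi_{(P_i^-,k)}=\frac{q\,\e_i}{Q_B\,\bar g_{k+1}}=\frac{\e_i}{Q_B\,\bar g_k}\cdot\begin{cases}\kappa&\text{if $k$ is up,}\\ \kappa^{-1}&\text{if $k$ is down.}\end{cases}
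\]

We may make this substitution in Lemma \ref{lem:cauchy}. Indeed, for $s=(P,k)$ and $s'=(P',k')$, each argument $p^N\xi_s/\xi_{s'}$ that occurs has non-negative exponents in the $Q$ variables, and has degree $k'-k$ in $q$. This degree is positive when no $Q$ variable appears. Since the up indices $k$ are bounded above and the down indices $k'$ are bounded below, the product converges. All coefficients are non-negative, so the sum converges too.

Take $k$ up for $\gamma_i$ and $k'$ down for $\gamma_j$. Let $t$ be the ratio $\bar g_{k'}/\bar g_k$ of the corresponding rim monomials, and put $w=p^N\e_i/\e_j$. The four ways of placing the two steps give the following factors:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
&\text{down at }P_j^+&\text{down at }P_j^-\\ \hline
\text{up at }P_i^+&(1-wt)^{-1}&1-\zeta wt\\
\text{up at }P_i^-&1-\zeta^{-1}\kappa^2wt&(1-\kappa^2wt)^{-1}
\end{array}
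\]
If $N>0$ or $i>j$, then all four occur. If $N=0$ and $i<j$, then none occurs. If $N=0$ and $i=j$, then the upper right factor occurs, the lower left one does not, and the two diagonal factors occur exactly when $t$ has positive degree in $q$.

By Lemma \ref{lem:arms}, as $k$ and $k'$ vary, $t$ runs over the monomials of
\[
\sum_{m\ge0,\;n>0}u^mv^n\ +\ \frac{\e_j}{\e_i}\,\mathsf T_{ij}.
\]
The first sum does not depend on $\bm\gamma$. It turns the first row of the table into $M(wu^{-1})$ and $M(-Q_Bwq^{-1})^{-1}$, and the second row into $M(-Q_B^{-1}wq^{-1})^{-1}$ and $M(wv^{-1})$. Together with $\prod(1-p^N)^{-1}$, these factors make up $\mathcal Z_0$.

For the remaining monomials, put $\psi_\zeta(\tau):=(1-\zeta\tau)/(1-\tau)$, so that
\[
\Theta_{p,\zeta}(\tau)=\psi_\zeta(\tau)\prod_{N>0}\psi_\zeta(p^N\tau)\,\psi_{1/\zeta}(p^N/\tau),\qquad \psi_{1/\zeta}(1/\tau)=\zeta^{-1}\psi_\zeta(\tau).
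\]
Equation \eqref{eq:dual} says that $\kappa^2\,\mathsf T_{ij}=\mathsf T_{ji}^\vee$. So whenever all four factors occur, their product over these monomials is
\[
\prod_{\tau\in\mathsf T_{ij}}\psi_\zeta(p^N\tau)\prod_{\tau\in\mathsf T_{ji}}\psi_{1/\zeta}(p^N/\tau).
\]
There are three cases.
\begin{enumerate}
\item The triples with $N>0$ give all the factors of $\prod_{i,j}\prod_{\tau\in\mathsf T_{ij}}\Theta_{p,\zeta}(\tau)$ except for the leading factors $\psi_\zeta(\tau)$.
\item A triple with $N=0$ and $i>j$ gives $\zeta^{-|\gamma_i|-|\gamma_j|}\prod_{\tau\in\mathsf T_{ij}+\mathsf T_{ji}}\psi_\zeta(\tau)$.
\item For $N=0$ and $i=j$, the monomials of $\mathsf T_{ii}$ of positive degree in $q$ are the $u^av^{l+1}$. Including the factors from \eqref{eq:prefactor}, we obtain
\[
\prod_{\tau\in\mathsf T_{ii}}(1-\zeta\tau)\prod_{\square\in\gamma_i}\frac{q\,u^av^l}{(1-u^av^{l+1})(1-u^{a+1}v^l)}=(-\kappa^{-1})^{|\gamma_i|}\prod_{\tau\in\mathsf T_{ii}}\psi_\zeta(\tau),
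\]
because $q\,u^av^l/(1-u^{a+1}v^l)=-\kappa^{-1}/(1-u^{-a-1}v^{-l})$.
\end{enumerate}
Cases (2) and (3) supply the missing leading factors, together with the monomial
\[
\zeta^{-(r-1)c}(-\kappa^{-1})^c=Q_B^{(1-r)c}(-\kappa^{-1})^{rc}=Q_B^c\,\zeta^{-rc}.
\]
Summing over $\bm\gamma$, the middle expression gives Theorem \ref{thm:main} and the last gives Corollary \ref{cor:ell}. \qed

\end{document}
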